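\documentclass[
    ,final            ]
  {aipproc}

\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{Mueller-Navelet jets of finite radius in high-energy hadron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}

We study the production of two jets far apart in rapidity (Mueller-Navelet
jets) with next-to-leading BFKL accuracy. The jet vertex for this process has
been available in analytic form only in the limit of small jet radius $R$. For
the $k_T$, Cambridge/Aachen and anti-$k_T$ algorithms we obtain its full
dependence on $R$, as a series in $R^2$ with explicit coefficients which
converges for all $R<\pi$. We find that at large conformal spin the small-cone
vertex is twice the exact one. We also derive the correction due to the jet
mass when partons are recombined by adding their four-momenta.

\end{abstract}

\maketitle

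\section{Introduction}

The subject of this paper is the inclusive reaction
$p(p_1)+p(p_2)\to{\rm jet}(k_{J_1})+{\rm jet}(k_{J_2})+X$ at large rapidity
separation $Y=\ln\frac{x_{J_1}x_{J_2}s}{|\vec k_{J_1}||\vec k_{J_2}|}$~\cite{MN}.
Its description combines collinear parton densities (PDFs) with the BFKL
resummation~\cite{BFKL}. In the next-to-leading approximation (NLA) the jet
definition enters through the next-to-leading order (NLO) jet vertex.

For a general jet algorithm this vertex is known as a multiple integral with
infrared subtractions~\cite{BCV,revisited}, which was evaluated numerically
in~\cite{Colferai,DSW}. Ivanov and Papa~\cite{small_cone} found it analytically
in the small-cone approximation, which drops all positive powers of the jet
radius $R$. With their vertex, Caporale {\it et al.}~\cite{source,CIMP}
calculated the NLA cross section and azimuthal correlations and concluded that
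the approximation is reliable. Colferai and Niccoli~\cite{CN} adapted it to the
$k_T$ algorithm and found numerically an error of about 5\% in the cross section
at $R=0.5$. Later studies have dealt with Sudakov logarithms~\cite{MSWXY,CNS},
azimuthal distributions~\cite{CP}, threshold logarithms~\cite{Wang} and NLO
eigenfunctions~\cite{CNS,PFP}. To our knowledge, none of the power corrections
in $R$ to the vertex has been given analytically.

Here we calculate all of them, Eq.~(\ref{main}), so that the small-cone
approximation is no longer needed for an analytic vertex. We then determine the
limit of large conformal spin, Eqs.~(\ref{largen}) and (\ref{largenSC}), and the
effect of the jet mass, Eqs.~(\ref{Eexact}) and (\ref{Elead}).

Let $\vec k$ and $x_J$, with $0<x_J<1$, be the transverse momentum and the
longitudinal fraction of a jet, and let $\vec q$ be the Reggeon momentum. After
convolution with the PDFs $f_a$, the vertex in units of the Born quark impact
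factor is
\[
{\cal F}\,\delta^{(2)}(\vec q-\vec k)+\frac{\alpha_s}{2\pi}V(\vec q\,)\;,
\qquad {\cal F}=\sum_{a=q,\bar q,g}\frac{C_a}{C_F}f_a(x_J)\;,
\]
where $C_q=C_{\bar q}=C_F$ and $C_g=C_A$. We take $f_a(x)$ smooth for $0<x<1$,
bounded near $x=1$ and zero for $x>1$. The quantity to be calculated is the
projection on the leading-order BFKL eigenfunction of conformal spin $n\ge0$,
\begin{equation}
{\cal I}(R)=\int d^2\vec q\,\left(\frac{\vec q^{\,2}}{\vec k^{2}}\right)^{\gamma-1}
e^{in(\phi_q-\phi_J)}\,V(\vec q\,)\;,\qquad
\gamma=i\nu-\frac12\;,\qquad h_\pm=\gamma\pm\frac n2\;.
\label{proj}
\end{equation}
It determines the cross section ${\cal C}_0$, differential in the jet
rapidities and in $|\vec k_{J_{1,2}}|$, and the moments
$\langle\cos n(\phi_{J_1}-\phi_{J_2}-\pi)\rangle={\cal C}_n/{\cal C}_0$. In the
exponentiated representation~\cite{CIMP},
\begin{equation}
\begin{split}
{\cal C}_n={}&\frac{4\alpha_s^2C_F}{C_A}\,
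\frac{x_{J_1}x_{J_2}}{\vec k_{J_1}^2\vec k_{J_2}^2}
\int_{-\infty}^{\infty} d\nu
\left(\frac{\vec k_{J_1}^2}{\vec k_{J_2}^2}\right)^{i\nu}e^{(Y-Y_0)\omega}\\
&\times\Big[{\cal F}_1{\cal F}_2+\frac{\alpha_s}{2\pi}
\big({\cal I}_1{\cal F}_2+{\cal F}_1{\cal I}_2^*\big)\Big]\;,
\end{split}
\label{Cn}
\end{equation}
\[
\omega=\bar\alpha_s\chi+\bar\alpha_s^2\left[\bar\chi+\frac{\beta_0\,\chi}{8C_A}
\left(\frac{10}{3}-\chi+\ln\frac{\mu_R^4}{\vec k_{J_1}^2\vec k_{J_2}^2}\right)\right].
\]
Here $\chi=2\psi(1)-\psi(1+h_+)-\psi(-h_-)$, $\bar\alpha_s=\alpha_sC_A/\pi$,
$\beta_0=(11C_A-2n_f)/3$ and $Y_0=\ln(s_0/(|\vec k_{J_1}||\vec k_{J_2}|))$. The
function $\bar\chi$ is given in Eq.~(23) of~\cite{CIMP} and is $O(\ln|\nu|)$ at
large $|\nu|$. We have omitted a factor $(x/x_J)^{\bar\alpha_s\chi}$ multiplying
$f_a(x)$, whose effect is beyond the NLA.

At NLO the parton $a$ can turn into partons $b$ and $c$, with fractions $\zeta$
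and $\bar\zeta=1-\zeta$ and with transverse momenta
$\vec k_1+\vec k_2=\vec q$. Sums over $b$ will run over $(b,c)=(q,g),(g,q)$ for
a quark, and likewise for an antiquark. For a gluon they run over $(g,g)$ and
the $2n_f$ pairs $(q,\bar q),(\bar q,q)$. The splitting functions are the
unregularized ones,
\[
P_{qq}(\zeta)=P_{gq}(\bar\zeta)=C_F\frac{1+\zeta^2}{\bar\zeta}\;,\qquad
P_{qg}=\frac{\zeta^2+\bar\zeta^2}{2}\;,\qquad
P_{gg}=2C_A\frac{(1-\zeta\bar\zeta)^2}{\zeta\bar\zeta}\;.
\]
The coefficients of $\delta(1-\zeta)$ in the DGLAP kernels are $\Gamma_q=3C_F/2$
and $\Gamma_g=\beta_0/2$.

We rely on two published results. The first is the real-emission part of $V$,
which is the only part that depends on $R$. In four dimensions the three channels
of~\cite{revisited,small_cone} can be written together as
\begin{equation}
V^{\rm real}=\frac{1}{2C_F}\sum_{a,b}\int dx\,f_a(x)\int_0^1 d\zeta\,P_{ba}
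\int\frac{d^2\vec k_1}{\pi}\,
\frac{\vec q^{\,2}\,N_{ba}}{\vec k_1^2\,\vec k_2^2\,\vec\Delta^2}\;S\;,
\label{real}
\end{equation}
where $\vec\Delta=\zeta\vec k_2-\bar\zeta\vec k_1$ and
\[
N_{ba}=C_b\,\bar\zeta^2\vec k_1^2+C_c\,\zeta^2\vec k_2^2
+(C_a-C_b-C_c)\,\zeta\bar\zeta\,\vec k_1\cdot\vec k_2\;.
\]
This numerator equals
$C_F\zeta^2\vec k_2^2+C_A\bar\zeta(\vec k_1^2-\zeta\vec k_1\cdot\vec q\,)$ for
$q\to gq$, $C_F\vec\Delta^2+C_A\zeta\bar\zeta\,\vec k_1\cdot\vec k_2$ for
$g\to q\bar q$, and
$C_A(\vec\Delta^2+\bar\zeta^2\vec k_1^2+\zeta^2\vec k_2^2)/2$ for $g\to gg$. For
two partons the $k_T$, Cambridge/Aachen and anti-$k_T$ algorithms~\cite{antikt}
coincide. With $\Omega^2=\Delta y^2+\Delta\phi^2$, their selection function
is~\cite{Colferai}
\begin{equation}
\begin{split}
S={}&\theta(R-\Omega)\,\delta(x-x_J)\,\delta^{(2)}(\vec q-\vec k)\\
&+\theta(\Omega-R)\big[\delta(\zeta x-x_J)\,\delta^{(2)}(\vec k_1-\vec k)
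+\delta(\bar\zeta x-x_J)\,\delta^{(2)}(\vec k_2-\vec k)\big]\;.
\end{split}
\label{S}
\end{equation}

The second result is the small-cone limit~\cite{small_cone,CN}: at fixed $n$ and
$\nu$, ${\cal I}(R)-{\cal I}^{\rm sc}(R)\to0$ as $R\to0$, where
\begin{equation}
{\cal I}^{\rm sc}=\frac{1}{C_F}\sum_{a,b}{\rm f.p.}\!\int_{x_J}^1\frac{d\zeta}{\zeta}
f_a\Big(\frac{x_J}{\zeta}\Big)\big[P_{ba}\Lambda_{ba}+C_bQ_{ba}\big]
+\sum_a\frac{C_a}{C_F}f_a(x_J)D_a\;.
\label{SC}
\end{equation}
The finite part, f.p., is obtained by cutting the integral at
$\bar\zeta>\epsilon$ and discarding $\ln\epsilon$ and $\ln^2\epsilon$, which is
the usual plus prescription. With $L=\ln(\vec k^2/\mu_F^2)$,
\begin{align*}
\Lambda_{ba}&=C_b(L+\chi)+C_a\zeta^{-2\gamma}\big[\chi-\ln(\bar\zeta^2R^2)\big]
+\tfrac12(C_a+C_b-C_c)\,T\;,\\
T&=-\zeta\big[\Phi(1+h_+)+\Phi(1+h_-)\big]
-\zeta^{-2\gamma}\big[\Phi(-h_+)+\Phi(-h_-)\big]\;,\\
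D_a&=\Gamma_a(L-\ln R^2)-\frac{\beta_0}{2}\ln\frac{\vec k^2}{\mu_R^2}
+C_A\chi\ln\frac{s_0}{\vec k^2}\\
&\quad+\frac{C_A}{2}\big[\psi'(1+h_+)-\psi'(-h_-)-\chi^2\big]+d_a\;,\\
d_q&=C_A\Big(\frac{85}{18}+\frac{\pi^2}{2}\Big)
-C_F\Big(\frac32+\frac{2\pi^2}{3}\Big)-\frac{5n_f}{9}\;,\qquad
d_g=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{13n_f}{18}\;,
\end{align*}
where $\Phi(\alpha)=\sum_{j\ge0}\zeta^j/(j+\alpha)$, $Q_{qq}=C_F\bar\zeta$,
$Q_{gq}=C_F\zeta$, $Q_{qg}=\zeta\bar\zeta$ and $Q_{gg}=0$. At $\nu=0$, $T$ is
defined by continuity. Equation~(\ref{SC}) is a regrouping of Eqs.~(36)--(40)
of~\cite{CIMP}, to which the $k_T$ constants of Sect.~4.2 of~\cite{CN} have been
added. The function $I_2$ of~\cite{CIMP} is related to $T$ by
$\bar\zeta^2I_2/\zeta^2=T+(1+\zeta^{-2\gamma})(\chi-2\ln\bar\zeta)+2\ln\zeta$.

\section{Analytic results}

\subsection{The vertex at finite radius}

Let $F_a(\zeta)=\zeta^{-2i\nu}f_a(x_J/\zeta)$, which vanishes for $\zeta<x_J$.
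Our main result is that, for every $n$, every real $\nu$ and $0<R<\pi$,
\begin{equation}
{\cal I}(R)={\cal I}^{\rm sc}(R)-\frac{1}{C_F}\sum_{m=1}^\infty\frac{R^{2m}}{m}
\sum_{a,b}\int_0^1d\zeta\,P_{ba}
\big[F_a(\zeta)H_m(\zeta)-\zeta f_a(x_J)H_m(1)\big]\;,
\label{main}
\end{equation}
and that the series converges absolutely. The $H_m$, whose channel labels we
suppress, are the polynomials
\begin{equation}
H_m=C_a\,p_m^+p_m^-+\frac{C_c-C_b}{2}\big(p_m^+z_{m-1}^-+z_{m-1}^+p_m^-\big)
+\kappa\,z_{m-1}^+z_{m-1}^-\;,
\label{H}
\end{equation}
with $\kappa=(2C_b+2C_c-C_a)/4$, $z^\pm_{-1}=0$ and
\begin{equation}
z_m^\pm=\sum_{j=0}^m\frac{j!\,S(m,j)}{m!}\binom{h_\pm}{j}\bar\zeta^{\,j}\;,\qquad
p_m^\pm=\sum_{0\le 2l\le m}\frac{B_{2l}}{(2l)!}\,z^\pm_{m-2l}\;.
\label{zp}
\end{equation}
Here $S(m,j)$ are the Stirling numbers of the second kind and $B_{2l}$ are the
Bernoulli numbers. In particular $H_0=C_a$, and the $R^2$ correction is governed
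by
\begin{equation}
H_1=C_a\Big(\gamma^2-\frac{n^2}{4}\Big)\bar\zeta^2+(C_c-C_b)\,\gamma\,\bar\zeta+\kappa\;.
\label{H1}
\end{equation}
The $R^4$ correction follows from $z_1^\pm=h_\pm\bar\zeta$ and
$p_2^\pm=\frac1{12}+\frac12h_\pm\bar\zeta(\zeta+h_\pm\bar\zeta)$. As in the
small-cone vertex, the only integration left in each term is the convolution
with the PDFs.

To derive~(\ref{main}) we use the known fact that the difference between NLO jet
cross sections at two radii is a tree-level quantity, see
{\it e.g.}~\cite{Soyez}. We regard transverse vectors as complex numbers and put
\[
k_1=\zeta w\;,\qquad k_2=\bar\zeta w\,e^u\;,\qquad q=wZ\;,\qquad
Z=\zeta+\bar\zeta e^u\;.
\]
Then $u=(y_1-y_2)+i(\phi_2-\phi_1)$, so that $\Omega=|u|$ exactly. Since
$d^2q\,d^2k_1=\zeta^2\bar\zeta^2|we^u|^2\,d^2w\,d^2u$ and
$\Delta=\zeta\bar\zeta w(e^u-1)$, we have
\[
d^2q\,d^2k_1\,\frac{N_{ba}}{|k_1k_2\Delta|^2}=\frac{d^2w}{|w|^2}\,d^2u\;W(u)\;,
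\]
\[
W(u)=\frac{C_b+C_c|e^u|^2+(C_a-C_b-C_c)\,{\rm Re}\,e^u}{|e^u-1|^2}\;.
\]
Note that $W$ does not depend on $\zeta$. Inserting
$2/(e^u-1)=\coth\frac u2-1$ and $2e^u/(e^u-1)=\coth\frac u2+1$ gives
\begin{equation}
|u|^2W=C_a\,p\,p^*+\frac{C_c-C_b}{2}\,(p\,u^*+u\,p^*)+\kappa\,uu^*\;,\qquad
p(u)=\frac u2\coth\frac u2\;.
\label{W}
\end{equation}

In each term of~(\ref{S}) the integral over $w$ gives $1/\vec k^2$, which
cancels the $\vec k^2$ left over from (\ref{proj}) and (\ref{real}). For the
merged jet $q=k$, and the integral over $x$ gives $f_a(x_J)$. For the jet made of
parton $b$ one has $q/k=Z/\zeta$, and the integral over $x$ times the
eigenfunction gives $F_aE$, where
\[
E=|Z|^{2\gamma}e^{in\arg Z}=(\zeta+\bar\zeta e^{u})^{h_+}\,
(\zeta+\bar\zeta e^{u^*})^{h_-}\;.
\]
For $|u|<\pi$, $Z$ avoids the cut $(-\infty,0]$, and principal branches are
meant. The exchange $(\zeta,u,b,c)\to(\bar\zeta,-u,c,b)$ leaves $P_{ba}W$
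unchanged and maps the jet made of $c$ to the one made of $b$. We multiply the
merged term by $\zeta+\bar\zeta=1$ and apply the same exchange to its second
piece. For $0<R_0<R<\pi$ this yields
\begin{equation}
{\cal I}(R)-{\cal I}(R_0)=-\frac1{C_F}\sum_{a,b}\int_0^1d\zeta\,P_{ba}
\int\limits_{R_0<|u|<R}\frac{d^2u}{\pi}\,W\,\big[F_aE-\zeta f_a(x_J)\big]\;.
\label{diff}
\end{equation}
On the annulus $W$ is bounded and the square bracket is $O(\zeta\bar\zeta)$,
while $\zeta\bar\zeta P_{ba}$ is bounded. The integral therefore converges
absolutely, which justifies the removal of the dimensional and rapidity
regulators.

By~(\ref{W}), $|u|^2WE$ is a sum of four terms, each a holomorphic function of
$u$ times a holomorphic function of $u^*$. From $Z=1+\bar\zeta(e^u-1)$ and
$(e^u-1)^j=j!\sum_mS(m,j)u^m/m!$ we obtain $Z^{h_\pm}=\sum_mz_m^\pm u^m$. Since
$p(u)=\sum_lB_{2l}u^{2l}/(2l)!$, we also obtain
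$p\,Z^{h_\pm}=\sum_mp_m^\pm u^m$. The average of $u^m(u^*)^{m'}$ over the circle
$|u|=r$ is $\delta_{mm'}r^{2m}$, and $E=1$ at $\zeta=1$. Hence
\begin{equation}
\big\langle|u|^2WE\big\rangle_{|u|=r}=\sum_{m\ge0}H_m(\zeta)\,r^{2m}\;,\qquad
\big\langle|u|^2W\big\rangle_{|u|=r}=\sum_{m\ge0}H_m(1)\,r^{2m}\;.
\label{circle}
\end{equation}

Now fix $\rho$ with $R<\rho<\pi$. For $|u|\le\rho$ and $0\le\zeta\le1$, $Z$ stays
in a compact subset of the cut plane, so $Z^{h_\pm}=1+O(\bar\zeta)$ uniformly.
Cauchy's inequalities give $H_m(1)=O(\rho^{-2m})$ and
$H_m(\zeta)-H_m(1)=O(\bar\zeta\rho^{-2m})$. The square bracket in~(\ref{main}) is
thus $O(\zeta\bar\zeta\rho^{-2m})$. It follows that the series converges
geometrically and that (\ref{circle}) may be integrated term by term
in~(\ref{diff}), with the measure $dr^2/r^2$.

The term with $m=0$ is
\[
-\ln\frac{R^2}{R_0^2}\,\sum_{a,b}\frac{C_a}{C_F}\int_0^1d\zeta\,P_{ba}
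\big[F_a-\zeta f_a(x_J)\big]\;.
\]
By the momentum sum rule, ${\rm f.p.}\!\int_0^1d\zeta\sum_b\zeta P_{ba}=-\Gamma_a$,
this equals ${\cal I}^{\rm sc}(R)-{\cal I}^{\rm sc}(R_0)$. The terms with $m\ge1$
carry the factor $(R^{2m}-R_0^{2m})/m$. Letting $R_0\to0$ and using the
small-cone limit, we arrive at~(\ref{main}).

We can also bound the error uniformly in $n$ and $\nu$. Let ${\cal I}^{[N]}$
denote~(\ref{main}) truncated at $m=N\ge0$. For $R\le\rho<\pi$,
\begin{equation}
\big|{\cal I}(R)-{\cal I}^{[N]}(R)\big|\le A_N\,\big[R\,(1+n+|\nu|)\big]^{2N+2}\;,
\label{bound}
\end{equation}
with $A_N$ independent of $R$, $n$ and $\nu$. To see this, write
\begin{equation}
E=\exp\big[\bar\zeta\,(2\gamma\,{\rm Re}\,v+in\,{\rm Im}\,v)\big]\;,\qquad
v=\frac{\ln Z}{\bar\zeta}=u+O(u^2)\;,\qquad \frac{dv}{du}=\frac{e^u}{Z}\;.
\label{v}
\end{equation}
The function $v$, each of its derivatives and $|E|=1/|Z|$ are bounded uniformly
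in $\zeta$, and $F_a-\zeta f_a(x_J)=O(\zeta\bar\zeta(1+|\nu|))$. The derivatives
of order $j\ge1$ of the smooth function $|u|^2W[F_aE-\zeta f_a(x_J)]$ with
respect to ${\rm Re}\,u$ and ${\rm Im}\,u$ are therefore
$O(\zeta\bar\zeta(1+n+|\nu|)^j)$. Its Taylor polynomial of degree $2N+1$ produces
the terms $m\le N$, and the Taylor remainder gives~(\ref{bound}).

At large $|\nu|$ one has $\chi\simeq-2\ln|\nu|$, and $\omega$ is dominated by the
term proportional to $-\beta_0\chi^2$. For $Y>Y_0$ the exponential in~(\ref{Cn})
then falls faster than any power of $\nu$. By~(\ref{bound}), the use of
${\cal I}^{[N]}$ gives each ${\cal C}_n$ with an error $O(R^{2N+2})$. The
small-cone approximation is the case $N=0$.

The soft endpoint $\zeta=1$ provides a check. There
$z_m^\pm=\delta_{m0}$, so that
\begin{equation}
\sigma_{ba}(R)\equiv\sum_{m\ge1}\frac{R^{2m}}{m}H_m(1)
=\kappa R^2+C_a\sum_{l\ge1}\left(\frac{B_{2l}}{(2l)!}\right)^2\frac{R^{4l}}{2l}\;.
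\label{sigma}
\end{equation}
For a soft gluon ($b=a$) this is $C_AR^2/2+C_a(R^2/4+R^4/288+\dots)$. The first
term is proportional to the jet area. The second reproduces the beam--jet dipole
function in Eq.~(A.18) of~\cite{DKMS}.

The size of the correction can be seen in a model where the integrals are
elementary. Take a single parton species with $f_a\propto x^{-3}$, $x_J\to0$,
$\nu=0$, $C_A=3$ and $n_f=5$. Equations~(\ref{main}) and (\ref{H1}) give
\begin{equation}
\frac{{\cal I}^{[1]}-{\cal I}^{\rm sc}}{\cal F}=R^2\times
\begin{cases}
\frac{87}{20}+\frac{7}{180}\,n^2 & \text{for a quark},\\[3pt]
\frac{669}{140}+\frac{31}{336}\,n^2 & \text{for a gluon}.
\end{cases}
\label{model}
\end{equation}
For $\alpha_s=0.14$, $R=0.5$ and $n=0$, each vertex is shifted by 2.4\% (quark)
or 2.7\% (gluon) of its Born value, and the shift changes little for $n=1,2$.
This is only an illustration, but it is in line with the errors found
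in~\cite{CN}: about 5\% for the two-jet cross section and less than 2\% for
ratios.

\subsection{Large conformal spin}

Equation~(\ref{bound}) suggests that the small-cone approximation fails when
$nR$ is large. We now show that it does. Let $n\to\infty$ at fixed $R<\pi$ and
$\nu\ne0$, and set $\ell=\ln(n^2e^{2\gamma_E}/4)$, so that $\chi=-\ell+O(1/n)$.
Then
\begin{align}
{\cal I}&=\sum_a\frac{C_a}{C_F}\bigg\{f_a(x_J)\bigg[-\frac{C_a}{2}\ell^2
+\Big(\Gamma_a+C_a\ln R^2+\sigma_{aa}(R)-C_A\ln\frac{s_0}{\vec k^2}\Big)\ell\bigg]
\nonumber\\
&\hspace{2cm}-\ell\,(P\otimes f)_a\bigg\}+O(1)\;,
\label{largen}\\
{\cal I}^{\rm sc}&=-\sum_a\frac{C_a}{C_F}f_a(x_J)\,C_a\ell^2+O(\ell)\;,
\label{largenSC}
\end{align}
where $(P\otimes f)_a$ is the convolution with the complete DGLAP kernels,
evaluated at $x_J$. For positive PDFs it follows that
${\cal I}^{\rm sc}/{\cal I}\to2$, however small the fixed radius is.

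The double logarithm in~(\ref{largen}) agrees with the Sudakov exponent of
Mueller {\it et al.}~\cite{MSWXY} if $n/|\vec k|$ is identified with the
coordinate conjugate to the dijet imbalance. Those authors also remarked that
final-state radiation gives further double logarithms when the cone is narrower
than the azimuthal deviation. This is the physical origin
of~(\ref{largenSC}).

For the derivation we use~(\ref{circle}) to sum the $n$-dependent part
of~(\ref{main}). Up to terms independent of $n$, ${\cal I}$ is obtained
from~(\ref{SC}) by replacing $\Lambda_{ba}$ with
\[
\tilde\Lambda_{ba}=\Lambda_{ba}+\zeta^{-2\gamma}K\;,\qquad
K=\int_{|u|<R}\frac{d^2u}{\pi}\,W\,(1-E)\;.
\]
Put $t=n\bar\zeta$. We first show that, uniformly in $x_J\le\zeta<1$,
\begin{align}
t\le2:&\quad K=O(t)\;,\qquad T=-2(\chi-2\ln\bar\zeta)+O(t^{1/2})\;,
\label{smallt}\\
t\ge1:&\quad K=C_a\big[\ell+\ln(\bar\zeta^2R^2)\big]+\sigma_{ba}+O(t^{-1/3})\;,
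\qquad T=O(1/t)\;.
\label{larget}
\end{align}

By~(\ref{v}), $E=|Z|^{2\gamma}e^{it\,{\rm Im}\,v}$. Thus $1-E=O(t|u|)$, which
gives $K=O(t)$. For $t\ge1$ we split the disc at $r_0=R\,t^{-2/3}$. In the outer
part the integral of $W$ is $C_a\ln(R^2/r_0^2)+\sigma_{ba}+O(r_0^2)$. The gradient
of ${\rm Im}\,v$ has modulus $|e^u/Z|$, which is bounded away from zero, while
$W=O(|u|^{-2})$ and $\nabla W=O(|u|^{-3})$. One integration by parts then shows
that the integral of $WE$ is $O(1/(tr_0))$. In the inner part we replace $W$ by
$C_a/|u|^2$ and $|Z|^{2\gamma}$ by 1, at a cost $O(r_0)$, and $v$ by $u$, at a
cost $O(tr_0^2)$. What remains is
\[
2C_a\int_0^{tr_0}\frac{dr}{r}\big[1-J_0(r)\big]
=C_a\ln\frac{t^2r_0^2e^{2\gamma_E}}{4}+O\big((tr_0)^{-3/2}\big)\;.
\]
The two parts add up to the expression for $K$ in~(\ref{larget}).

The four arguments of $\Phi$ in $T$ have the form $\alpha=\pm n/2+O(1)$ with
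$|{\rm Im}\,\alpha|=|\nu|$, so $\psi(\alpha)=\ln n+O(1)$. We use the identity
\[
\zeta^\alpha\Phi(\alpha)=\psi(1)-\psi(\alpha)-\ln\bar\zeta
+\int_\zeta^1dx\,\frac{1-x^{\alpha-1}}{1-x}\;,
\]
whose two sides have the same derivative and a vanishing difference as
$\zeta\to1$. For $t\le2$ the integral and $\zeta^\alpha-1$ are $O(t)$, and the
other terms on the right sum to $-\ln t+O(1)$. By the reflection formula the four
values of $\psi(1)-\psi(\alpha)$ sum to $2\chi$. This proves~(\ref{smallt}).

For $t\ge1$, the terms of $\Phi(\alpha)$ whose denominators are of order $n$ or
larger sum to $O(1/(n\bar\zeta))=O(1/t)$. This covers all terms except those with
$|j-n/2|<n/4$ when ${\rm Re}\,\alpha<0$. In these we write
$\zeta^j=\zeta^{n/2}+O(|j-n/2|\,|\ln\zeta|\,\zeta^{n/4})$. Over this symmetric
range both $\sum_j1/(j+\alpha)$ and $|j-n/2|/|j+\alpha|$ are bounded. The
contribution is therefore $O((1+n|\ln\zeta|)\zeta^{n/4})$, which is $O(1/t)$
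because $n|\ln\zeta|\ge t$. This proves~(\ref{larget}).

We now split the integral over $\zeta$ at $\bar\zeta_0=e^{-\ell/2}$, where
$t=2e^{-\gamma_E}$ lies between 1 and 2. The remainders in (\ref{smallt}) and
(\ref{larget}) are integrable with the measure $dt/t$ and contribute $O(1)$.

For $\bar\zeta>\bar\zeta_0$ we have
$\tilde\Lambda_{ba}=C_b(L-\ell)+\zeta^{-2\gamma}\sigma_{ba}+O(t^{-1/3})$. Since
$P_{ba}=2C_a\delta_{ab}/\bar\zeta+O(1)$, this region gives
\[
\sum_a\frac{C_a}{C_F}\Big\{(L-\ell)\big[(P\otimes f)_a+(C_a\ell-\Gamma_a)f_a(x_J)\big]
+\ell\,\sigma_{aa}f_a(x_J)\Big\}+O(1)\;.
\]
For $\bar\zeta<\bar\zeta_0$ only the pole of $P_{aa}$ matters, and
\[
\tilde\Lambda_{aa}=C_a(L-\ln R^2)+C_A\chi+2(C_a-C_A)\ln\bar\zeta+O(t^{1/2})\;.
\]
The finite parts of the integrals of $1/\bar\zeta$ and $\ln\bar\zeta/\bar\zeta$
are $-\ell/2$ and $\ell^2/8$, so this region gives
\[
\sum_a\frac{C_a}{C_F}f_a(x_J)\Big[\frac{C_a+C_A}{2}\,\ell^2
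-C_a(L-\ln R^2)\,\ell\Big]+O(1)\;.
\]
Adding the term with $D_a=-C_A\ell^2/2-C_A\ell\ln(s_0/\vec k^2)+O(1)$, we
obtain~(\ref{largen}). Finally, the contribution of $K$ alone is
\[
\sum_a\frac{2C_a^2}{C_F}f_a(x_J)\int_{\bar\zeta_0}^1\frac{d\bar\zeta}{\bar\zeta}\,
(\ell+2\ln\bar\zeta)+O(\ell)
=\sum_a\frac{C_a}{C_F}f_a(x_J)\,\frac{C_a}{2}\ell^2+O(\ell)\;.
\]
Subtracting it from~(\ref{largen}) gives~(\ref{largenSC}).

\subsection{Four-momentum recombination}

The selection function~(\ref{S}), together with $y_J=\ln(x_J\sqrt s/|\vec k|)$,
assigns to a merged pair the rapidity of a massless particle. At the LHC the
four-momenta are usually added, and the jet has a mass $m_J$. The two
prescriptions agree in the small-cone limit but differ at order $R^2$.

We keep the definition $x_J=|\vec k|e^{y_J}/\sqrt s$, now with $y_J$ the true
rapidity. For a merged pair, $x\sqrt s=(\vec k^2+m_J^2)^{1/2}e^{y_J}$ and
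$m_J^2=\vec\Delta^2/(\zeta\bar\zeta)$. Hence $x=\lambda x_J$, with
\[
\lambda^2=1+\frac{m_J^2}{\vec k^2}=1+\zeta\bar\zeta\,\frac{|e^u-1|^2}{|Z|^2}\;.
\]
The only change in~(\ref{S}) is $\delta(x-x_J)\to\delta(x/\lambda-x_J)$. Since
$\lambda$ does not depend on $w$, the steps that led to~(\ref{diff}) show that
one must add to~(\ref{main}) the term
\begin{equation}
\delta{\cal I}=\frac{1}{2C_F}\sum_{a,b}\int_0^1d\zeta\,P_{ba}
\int_{|u|<R}\frac{d^2u}{\pi}\,W\,\big[\lambda f_a(\lambda x_J)-f_a(x_J)\big]\;.
\label{Eexact}
\end{equation}
This term is exact in $R$, and it is finite because
$\lambda-1=O(\zeta\bar\zeta|u|^2)$. It does not depend on $n$ or $\nu$, so
(\ref{largen}) is unaffected.

The function $W[\lambda f_a(\lambda x_J)-f_a(x_J)]$ is smooth near $u=0$, where
it equals $\frac12C_a\zeta\bar\zeta\,d[x_Jf_a(x_J)]/dx_J$. Its linear term
integrates to zero, and therefore
\begin{equation}
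\delta{\cal I}=\frac{R^2}{2}\sum_a\frac{C_a}{C_F}M_a\,
\frac{d\,[x_Jf_a(x_J)]}{dx_J}+O(R^4)\;,
\label{Elead}
\end{equation}
\[
M_a=\frac12\sum_b\int_0^1d\zeta\,\zeta\bar\zeta P_{ba}\;,\qquad
M_q=\frac{3C_F}{4}\;,\qquad M_g=\frac{7C_A}{10}+\frac{n_f}{20}\;.
\]
The $M_a$ coincide with the known coefficients of the mean squared jet mass,
$\langle m_J^2\rangle\simeq\frac{\alpha_s}{2\pi}M_aR^2\vec k^2$~\cite{Salam}. The
leading correction is negative when $xf_a(x)$ decreases, and it grows with the
steepness of the PDFs. In the model of Eq.~(\ref{model}) one has
$\delta{\cal I}/{\cal F}\simeq-M_aR^2$, with $M_q=1$ and $M_g=47/20$. At $n=0$
this cancels about a quarter of the quark correction and half of the gluon one.

\section{Conclusions}

We have obtained the NLO Mueller-Navelet jet vertex in the
$(\nu,n)$-representation for the $k_T$ family of algorithms, with explicit
coefficients to all orders in the jet radius and with convergence for $R<\pi$.
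The cross section and azimuthal moments can now be calculated at finite radius
from one-dimensional convolutions with the PDFs, which was previously possible
only in the small-cone approximation~\cite{source,CIMP,CN}.

The result also delimits that approximation. At fixed conformal spin its error
is $O(R^2)$, with the coefficient determined by~(\ref{H1}). At large spin it
doubles the leading Sudakov logarithm, so the finite-radius vertex should be used
when many harmonics are summed to build an azimuthal distribution. For jets
defined by adding four-momenta there is a further term of order $R^2$, which the
selection function~(\ref{S}) misses even when $R$ is treated exactly.

The accuracy in the energy logarithms remains NLA, and the question of scale
setting is not addressed. Our formulae refer to inclusive jets, and do not cover
cone algorithms or the selection of the most forward jet. We have not evaluated
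them with fitted PDFs or compared them with data.

\end{document}
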